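\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Equivalence of orthonormal estimates via local smoothing]
{A short proof of the equivalence of orthonormal estimates for generalized Schr\"odinger propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger equation, orthonormal system, time localization, local smoothing}
\subjclass[2010]{35B45 (primary); 35Q41 (secondary).}

\begin{abstract}
Jeong, Ko and Shiraki proved that a class of generalized Schr\"odinger propagators satisfies the same local mixed-norm estimates for orthonormal systems as the free propagator, up to the endpoint regularity. We give a short, self-contained proof of their theorem. Jensen's inequality reduces the time localization for an orthonormal system to the classical local smoothing estimate for one function. No Schatten duality or kernel estimate is needed, and one argument gives both implications. The proof applies to every finite summability exponent $\beta$, rather than only to $1\le\beta\le2$.
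\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Schr\"odinger propagators}
Let $d\ge1$, let $B$ be the open unit ball of $\R^d$, and let $I=[0,1]$. We consider the operators
\begin{equation}\label{def-S}
S_\fa^\zeta f(x,t)=(2\pi)^{-d}\int e^{i\zeta_t(x)\cdot\xi-i\sum_{l=1}^d\fa_l(t)\xi_l^2}\,\widehat f(\xi)\,d\xi,
\qquad (x,t)\in B\times I,
\end{equation}
where $\fa\in C^2(I;\R^d)$ and $\zeta_t:B\to\R^d$. We call the pair $(\fa,\zeta)$ \emph{admissible} if there are constants $A_0>0$ and $D_0\ge1$ such that
\begin{gather}
\fa_l'(t)\ge A_0,\qquad 1\le l\le d,\label{cond-a}\\
D_0^{-1}|x-y|\le|\zeta_t(x)-\zeta_t(y)|\le D_0|x-y|,\label{cond-x}\\
|\zeta_t(x)-\zeta_{t'}(x)|\le D_0|t-t'|\label{cond-t}
\end{gather}
for all $x,y\in B$ and $t,t'\in I$. The free propagator $e^{it\Delta}$ corresponds to $\fa_l(t)=t$ and $\zeta_t(x)=x$. Further examples come from quadratic potentials. For instance, Sj\"ogren--Torrea \cite{ST} showed that the Hermite operator $\mathcal H=-\Delta+|x|^2$ satisfies
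\[
|e^{-it\mathcal H}f(x)|=(\cos 2t)^{-d/2}\big|e^{\frac i2(\tan 2t)\Delta}f(x/\cos2t)\big|,\qquad 0\le t<\pi/4.
\]
Similar formulas hold for time-dependent quadratic potentials \cite{CLV} and for the special Hermite operator \cite{JKS}.

Maximal estimates for $e^{it\Delta}$ originate in Carleson's convergence problem \cite{Carleson}; for the critical regularity see \cite{DK,Bourgain,DGL,DZ}. Following work of Lee--Rogers \cite{LR}, Cho--Lee--Vargas \cite{CLV} proved that $S_\fa^\zeta$ and $e^{it\Delta}$ obey the same $H^s\to L^q_x(B;L^r_t(I))$ bounds, up to the endpoint in $s$.

\subsection{The equivalence for orthonormal systems}
For $q,r\in[2,\infty]$, let $Y$ be one of the spaces
\[
L_x^{q/2}(B;L_t^{r/2}(I)),\qquad L_t^{r/2}(I;L_x^{q/2}(B)).
\]
We are concerned with the estimate
\begin{equation}\label{ON}
\Big\|\sum_j\lambda_j|Sf_j|^2\Big\|_Y\le C\|\lambda\|_{\ell^\beta},
\end{equation}
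which is required to hold for all orthonormal systems $(f_j)$ in $H^s(\R^d)$ and all $\lambda\in\ell^\beta$. As usual, $S=S_\fa^\zeta$ is given by \eqref{def-S} when $\widehat f$ has compact support, and is extended to $H^s$ by continuity. For $S=e^{it\Delta}$, Strichartz estimates of this kind go back to Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. Maximal estimates were obtained by Bez--Lee--Nakamura \cite{BLN} and Bez--Kinoshita--Shiraki \cite{BKS}.

The following theorem, in the range $1\le\beta\le2$, is the equivalence principle of Jeong--Ko--Shiraki \cite[Theorem 1.6]{JKS}.

\begin{thm}\label{thm:main}
Let $(\fa,\zeta)$ be admissible, $q,r\in[2,\infty]$, $1\le\beta<\infty$, and $s_0\in\R$. Suppose that
\begin{equation}\label{exponents}
2\beta\le
\begin{cases}
\min\{q,r\}&\text{if }Y=L_x^{q/2}(B;L_t^{r/2}(I)),\\
r&\text{if }Y=L_t^{r/2}(I;L_x^{q/2}(B)).
\end{cases}
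\end{equation}
Then the following are equivalent.
\begin{enumerate}[$(i)$]
\item For every $s>s_0$, the estimate \eqref{ON} holds for $S=e^{it\Delta}$ with some $C=C(s)$.
\item For every $s>s_0$, the estimate \eqref{ON} holds for $S=S_\fa^\zeta$ with some $C=C(s)$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.5]{JKS}, the case $(q,r)=(2\beta,\infty)$ is used to carry the known free maximal estimates over to quadratic potentials and the special Hermite operator. The range $2<\beta<\infty$ is reached there by a separate complex interpolation, which Theorem \ref{thm:main} makes unnecessary.
\end{rmk}

\subsection{Time localization by local smoothing}
At frequency $N$, any two operators of the form \eqref{def-S} can be compared on time intervals of length $N^{-1}$, called \emph{superlocal} in \cite{JKS}. The difficulty is to add up $N$ such intervals without losing a power of $N$. For one function, this time localization is due to Lee \cite{Lee}; see also \cite{LR,CLV}. The orthonormal version in \cite{JKS} is proved by passing to Schatten classes through the duality principle of \cite{FS} and splitting $TT^*$ into diagonal, near and far parts. The first two parts are controlled by orthogonality in Schatten classes, and the last by a nonstationary phase bound for the kernel. Duality and kernel bounds are also the basis of the related work of Jeong--Ko \cite{JK} on H\"older curves.

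Our argument stays with the functions $f_j$. Let $u_j(\tau)$ be the frequency $N$ part of the $j$-th solution at time $\tau$. If $J$ is a superlocal interval and $\tau\in J$, we show that the part of the density over $J$ satisfies
\[
\Big\|\chi_J\sum_j\lambda_j|S_\fa^\zeta P_Nf_j|^2\Big\|_Y^\beta
\lesssim N^{2s\beta}\sum_j\lambda_j^\beta\,\|\langle x\rangle^{-2}u_j(\tau)\|_2^2 .
\]
The weight is inserted by an exact integration by parts, so there is no error term. The right-hand side involves each function separately. Hence we can average in $\tau$ and sum in $J$ by the ordinary local smoothing estimate.

The ingredients are known, and our contribution is to combine them in this way. Local smoothing has long been used to sum Strichartz estimates over such intervals; see Staffilani--Tataru \cite{StT} and Burq--Guillarmou--Hassell \cite{BGH}. Hoshiya \cite{Hoshiya} used Kato smoothing to extend orthonormal Strichartz estimates to operators with potentials. Lemma \ref{lem:jensen} is a form of Jensen's trace inequality (see \cite{BK}), which Gong \cite[Section 4]{Gong} recently applied to sum over frequency scales. The Fourier series expansion in Section \ref{sec:factor} follows \cite[Lemma 4.2]{CLV} and \cite[Lemma 3.4]{JKS}. None of these results is assumed below. Apart from basic real and Fourier analysis, we use only Brouwer's invariance of domain, and only for $(ii)\Rightarrow(i)$.

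\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains two elementary lemmas. In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from a factorization on superlocal intervals, which is proved in Section \ref{sec:factor}.

\subsection*{Notation}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\chi_E$ is the indicator function of $E$. For $N=2,4,8,\dots$, let $P_N$ be the Fourier projection onto $\{N\le|\xi|<2N\}$, and let $P_1$ be the one onto $\{|\xi|<2\}$. The unitary operator $U(t)$ is the Fourier multiplier with symbol $e^{-i\sum_l\fa_l(t)\xi_l^2}$. Implicit constants may depend on $d$, the exponents, the admissible pairs and the constant in an assumed estimate. They do not depend on $N$, $\tau$, the functions or the coefficients.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Orthonormal estimates and contractions}
Fix $Y$ and $\beta\in[1,\infty)$. For a linear map $T$ from a Hilbert space $H$ to measurable functions on $B\times I$, set
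\[
[T]_H=\sup\Big\|\sum_j\lambda_j|Tf_j|^2\Big\|_Y^{1/2},
\]
where the supremum is over finite orthonormal systems $(f_j)$ in $H$ and $\lambda_j\ge0$ with $\|\lambda\|_{\ell^\beta}\le1$. By taking absolute values and using monotone convergence, we see that \eqref{ON} is equivalent to $[S]_{H^s}^2\le C$. The quantity under the supremum is the $L^q_xL^r_t\ell^2_j$ or $L^r_tL^q_x\ell^2_j$ norm of $(\lambda_j^{1/2}Tf_j)_j$. Therefore
\begin{equation}\label{triangle}
\Big[\sum_nc_nT_n\Big]_H\le\sum_n\|c_n\|_\infty[T_n]_H
\end{equation}
for bounded functions $c_n$ on $B\times I$, provided that $\sum_nc_nT_nf$ converges almost everywhere for each $f$.

The next lemma shows that an orthonormal estimate improves when a contraction makes the functions small.

\begin{lem}\label{lem:jensen}
Suppose that $[T]_H<\infty$, and let $Q:H'\to H$ be a linear map of Hilbert spaces with $\|Q\|\le1$. For every finite orthonormal system $(f_j)$ in $H'$ and all $\lambda_j\ge0$,
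\begin{equation}\label{jensen}
\Big\|\sum_j\lambda_j|TQf_j|^2\Big\|_Y^\beta\le[T]_H^{2\beta}\sum_j\lambda_j^\beta\|Qf_j\|_H^2 .
\end{equation}
In particular, every bounded $Q:H'\to H$ satisfies
\begin{equation}\label{ideal}
[TQ]_{H'}\le[T]_H\|Q\|.
\end{equation}
\end{lem}

\begin{proof}
Put $g_j=Qf_j$. The span of the $g_j$ has an orthonormal basis $(e_m)$ of eigenvectors of the positive operator $\Gamma=\sum_j\lambda_j\langle\cdot,g_j\rangle g_j$. Let $\mu_m$ be the eigenvalues. Expanding each $g_j$ in this basis gives
\[
\sum_j\lambda_j|Tg_j|^2=\sum_{m,m'}\langle\Gamma e_{m'},e_m\rangle\,Te_m\overline{Te_{m'}}=\sum_m\mu_m|Te_m|^2 .
\]
So the left-hand side of \eqref{jensen} is at most $[T]_H^{2\beta}\sum_m\mu_m^\beta$. Now $\mu_m=\sum_j\lambda_j|\langle g_j,e_m\rangle|^2$, and $\sum_j|\langle g_j,e_m\rangle|^2\le\|Q^*e_m\|^2\le1$ by Bessel's inequality. Jensen's inequality thus yields
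\[
\sum_m\mu_m^\beta\le\sum_m\sum_j\lambda_j^\beta|\langle g_j,e_m\rangle|^2=\sum_j\lambda_j^\beta\|g_j\|_H^2 .
\]
This proves \eqref{jensen}, and \eqref{ideal} follows by homogeneity.
\end{proof}

\subsection{Local smoothing}
For the free flow, the following estimate is due to Constantin--Saut \cite{CS}, Sj\"olin \cite{Sjolin} and Vega \cite{Vega}. The usual proof by Plancherel's theorem (see \cite{KPV}) applies to $U(t)$ as well.

\begin{lem}\label{lem:smoothing}
Assume \eqref{cond-a}. For $N\ge2$ and $f\in L^2(\R^d)$,
\[
\int_I\|\langle x\rangle^{-2}U(t)P_Nf\|_2^2\,dt\lesssim N^{-1}\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
We split $P_Nf$ into $2d$ pieces in frequency. After reflecting and relabeling the coordinates, it suffices to treat $f=P_Nf$ with $\widehat f$ supported in $\{\xi_1\ge N/\sqrt d\}$. Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$, fix $x_1$, and set
\[
h(\sigma,\xi')=\int_0^\infty e^{ix_1\xi_1-i\sigma\xi_1^2}\widehat f(\xi_1,\xi')\,d\xi_1 .
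\]
Plancherel's theorem in $x'$ and the substitution $\sigma=\fa_1(t)$ give
\[
\int_I\int|U(t)f(x_1,x')|^2\,dx'dt\lesssim\int\!\!\int_\R|h(\sigma,\xi')|^2\,d\sigma\,d\xi'
=\pi\int\frac{|\widehat f(\xi)|^2}{\xi_1}\,d\xi\lesssim N^{-1}\|f\|_2^2 .
\]
The equality is Plancherel's theorem in $\sigma$, with dual variable $\xi_1^2$. We conclude by integrating against $\langle x_1\rangle^{-4}dx_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on, $S=S_\fa^\zeta$ and $R=S_\fb^\eta$ are the operators associated with two arbitrary admissible pairs, and \eqref{exponents} is in force. We shall prove that
\begin{equation}\label{goal}
[R]_{H^s}<\infty\quad\Longrightarrow\quad[S]_{H^{s'}}<\infty\ \text{ for all }s'>s.
\end{equation}
Taking first $R$ and then $S$ to be $e^{it\Delta}$ gives the two implications of Theorem \ref{thm:main}.

\subsection{Superlocal intervals}
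For $N\ge2$ and $\tau\in I$, set
\[
J_\tau=\{t\in I:|t-\tau|\le N^{-1}\},\qquad Q_\tau f=\langle x\rangle^{-2}U(\tau)P_Nf .
\]
Note that $Q_\tau$ is a contraction on $L^2(\R^d)$.

\begin{prop}\label{prop:factor}
Suppose that $[R]_{H^s}<\infty$. For each $N\ge2$ and $\tau\in I$, there is a linear map $T_\tau$ with $[T_\tau]_{L^2}\lesssim N^s$ such that
\[
SP_Nf=T_\tau Q_\tau f\quad\text{on }B\times J_\tau
\]
for all $f\in L^2(\R^d)$.
\end{prop}

We postpone the proof to Section \ref{sec:factor} and first derive \eqref{goal}.

\subsection{Summation in time}
Assuming $[R]_{H^s}<\infty$, we claim that
\begin{equation}\label{dyadic}
[SP_N]_{L^2}\lesssim N^s,\qquad N=1,2,4,\dots.
\end{equation}
The functionals $f\mapsto SP_1f(x,t)$ are uniformly bounded on $L^2$, so the case $N=1$ follows from Bessel's inequality.

Let $N\ge2$, and let $\rho=\sum_j\lambda_j|SP_Nf_j|^2$, where $(f_j)$ is a finite orthonormal system in $L^2$ and $\lambda_j\ge0$. Partition $I$ into $N$ intervals $J$ of length $N^{-1}$. Then
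\begin{equation}\label{subadd}
\|\rho\|_Y^\beta\le\sum_J\|\chi_J\rho\|_Y^\beta .
\end{equation}
Indeed, for $Y=L_x^{q/2}L_t^{r/2}$ this is the triangle inequality in $L_x^{q/(2\beta)}L_t^{r/(2\beta)}$, applied to $\rho^\beta=\sum_J\chi_J\rho^\beta$. For $Y=L_t^{r/2}L_x^{q/2}$ it is the triangle inequality in $L_t^{r/(2\beta)}$, applied in the same way to $\|\rho(\cdot,t)\|_{L^{q/2}(B)}^\beta$. This is the only use of \eqref{exponents}.

If $\tau\in J$, then $J\subset J_\tau$. Hence Proposition \ref{prop:factor} and Lemma \ref{lem:jensen} give
\[
\|\chi_J\rho\|_Y^\beta\le\Big\|\sum_j\lambda_j|T_\tau Q_\tau f_j|^2\Big\|_Y^\beta\lesssim N^{2s\beta}\sum_j\lambda_j^\beta\|Q_\tau f_j\|_2^2 .
\]
We average this over $\tau\in J$ and sum over $J$. By \eqref{subadd} and Lemma \ref{lem:smoothing},
\[
\|\rho\|_Y^\beta\lesssim N^{2s\beta}\sum_j\lambda_j^\beta\,N\int_I\|Q_\tau f_j\|_2^2\,d\tau\lesssim N^{2s\beta}\sum_j\lambda_j^\beta ,
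\]
which is \eqref{dyadic}.

\subsection{Summation in frequency}
Let $s'>s$. Since $P_N^2=P_N$ and $\|P_N\|_{H^{s'}\to L^2}\lesssim N^{-s'}$, it follows from \eqref{ideal} and \eqref{dyadic} that $[SP_N]_{H^{s'}}\lesssim N^{s-s'}$. In particular, for $f\in H^{s'}$ the series $\sum_NSP_Nf$ converges absolutely in the corresponding space $L^q_xL^r_t$ or $L^r_tL^q_x$, hence almost everywhere, and its sum is $Sf$. By \eqref{triangle},
\[
[S]_{H^{s'}}\lesssim\sum_{N\text{ dyadic}}N^{s-s'}<\infty .
\]
This proves \eqref{goal}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Proposition \ref{prop:factor}}\label{sec:factor}

\subsection{Inserting the weight}
Let $\Omega=\{1/2<|\xi|<3\}$, and fix $\psi\in C_0^\infty(\Omega)$ equal to $1$ on $\{1\le|\xi|\le2\}$. Set
\[
\Phi(x,t,\xi)=\zeta_t(x)\cdot\xi-\sum_l\big(\fa_l(t)-\fa_l(\tau)\big)\xi_l^2 .
\]
For $g\in L^2(\R^d)$, define
\[
T_\tau g(x,t)=(2\pi)^{-d}\int(1-\Delta_\xi)\big[e^{i\Phi(x,t,\xi)}\psi(\xi/N)\big]\,\widehat g(\xi)\,d\xi
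\]
on $B\times J_\tau$, and $T_\tau g=0$ elsewhere. If $g=Q_\tau f$, then $(1-\Delta_\xi)\widehat g$ is the Fourier transform of $U(\tau)P_Nf$. Integration by parts therefore shows that $T_\tau Q_\tau f=SP_Nf$ on $B\times J_\tau$. It remains to bound $[T_\tau]_{L^2}$.

Carrying out the differentiation, we have
\begin{equation}\label{T-amp}
T_\tau g(x,t)=(2\pi)^{-d}\int e^{i\Phi(x,t,\xi)}A(x,t,\xi/N)\,\widehat g(\xi)\,d\xi ,
\end{equation}
where, with $V(x,t,\xi)=(\nabla_\xi\Phi)(x,t,N\xi)$,
\[
A=\big(1+|V|^2-iN^{-1}\operatorname{div}_\xi V\big)\psi-2iN^{-1}V\cdot\nabla\psi-N^{-2}\Delta\psi .
\]
Since $\zeta$ is bounded and $N|\fa_l(t)-\fa_l(\tau)|\lesssim1$ on $J_\tau$, the field $V$ is affine in $\xi$ with bounded coefficients. Thus $A(x,t,\cdot)\in C_0^\infty(\Omega)$, and each of its $\xi$-derivatives is bounded uniformly in $N$, $\tau$ and $(x,t)\in B\times J_\tau$.

\subsection{Comparison with $R$}
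We match $S$ near time $\tau$ with $R$ near time $1/2$. Put
\[
t^*=t-\tau+\tfrac12,\qquad \Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_d),\qquad\Lambda_l=\big(\fa_l'(\tau)/\fb_l'(\tfrac12)\big)^{1/2}.
\]
Then $\Lambda_l\sim1$, and $t^*\in I$ for $t\in J_\tau$ because $N\ge2$.

By invariance of domain, a continuous injection $B\to\R^d$ has open image. So $\eta_{1/2}(B)$ contains a ball, with center $y_0$, say. Partition $B$ into $O(1)$ measurable sets $E$ of small diameter, and choose $x_E\in E$. If the diameter is small enough, independently of $N$ and $\tau$, then
\[
\kappa(x)=\eta_{1/2}^{-1}\big(y_0+\Lambda^{-1}(\zeta_\tau(x)-\zeta_\tau(x_E))\big)
\]
defines a map $\kappa:E\to B$. By \eqref{cond-x}, it is bi-Lipschitz with uniform constants. Let
\[
\widetilde Rh(x,t)=Rh(\kappa(x),t^*)\quad\text{on }E\times J_\tau,
\]
and $\widetilde Rh=0$ elsewhere. As $\kappa$ does not depend on $t$, a change of variables in either mixed norm gives
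\begin{equation}\label{R-tilde}
[\widetilde R]_{H^s}\lesssim[R]_{H^s}.
\end{equation}

Let $\Psi(y,t,\xi)=\eta_t(y)\cdot\xi-\sum_l\fb_l(t)\xi_l^2$ be the phase of $R$. For $(x,t)\in E\times J_\tau$, the two phases differ by
\[
\Theta(x,t,\xi):=\Phi(x,t,\xi)-\Psi(\kappa(x),t^*,\Lambda\xi)=v(x,t)\cdot\xi-\sum_lw_l(t)\xi_l^2,
\]
where
\[
v(x,t)=\zeta_t(x)-\Lambda\eta_{t^*}(\kappa(x)),\qquad w_l(t)=\fa_l(t)-\fa_l(\tau)-\Lambda_l^2\,\fb_l(t^*).
\]
Our choice of $\kappa$ gives $v(x,\tau)=\zeta_\tau(x_E)-\Lambda y_0$, so $\theta(\xi):=\Theta(x,\tau,\xi)$ is independent of $x$. Our choice of $\Lambda$ gives $w_l'(\tau)=0$. By \eqref{cond-t} and Taylor's theorem,
\[
|v(x,t)-v(x,\tau)|\lesssim N^{-1},\qquad|w_l(t)-w_l(\tau)|\lesssim N^{-2}.
\]
Hence $\mathcal E(x,t,\xi):=\Theta(x,t,N\xi)-\theta(N\xi)$ is a real quadratic polynomial in $\xi$ with uniformly bounded coefficients.

It follows that $e^{i\mathcal E}A$ is supported in $\Omega\subset(-\pi,\pi)^d$ as a function of $\xi$, with uniformly bounded $\xi$-derivatives of every order. Expanding it in a Fourier series, we obtain
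\[
e^{i\mathcal E(x,t,\xi)}A(x,t,\xi)=\chi_\Omega(\xi)\sum_{n\in\Z^d}c_n(x,t)e^{in\cdot\xi},
\qquad\|c_n\|_\infty\lesssim\langle n\rangle^{-d-1}.
\]
Substituting this into \eqref{T-amp} gives
\[
\chi_ET_\tau g=\sum_{n\in\Z^d}c_n\,\widetilde RG_ng,
\]
where $G_n$ is defined by
\[
\widehat{G_ng}(\Lambda\xi)=(\det\Lambda)^{-1}e^{i\theta(\xi)+in\cdot\xi/N}\chi_\Omega(\xi/N)\,\widehat g(\xi).
\]
Since $\langle\Lambda\xi\rangle\sim N$ for $\xi\in N\Omega$, we have $\|G_n\|_{L^2\to H^s}\lesssim N^s$ uniformly in $n$. Now \eqref{triangle}, \eqref{ideal} and \eqref{R-tilde} yield
\[
[\chi_ET_\tau]_{L^2}\lesssim\sum_{n\in\Z^d}\langle n\rangle^{-d-1}[R]_{H^s}N^s\lesssim N^s .
\]
Summing over the $O(1)$ sets $E$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BKS} N. Bez, S. Kinoshita, S. Shiraki, \emph{Boundary Strichartz estimates and pointwise convergence for orthonormal systems}, Trans. London Math. Soc. 11 (2024).

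\bibitem{BLN} N. Bez, S. Lee, S. Nakamura, \emph{Maximal estimates for the Schr\"odinger equation with orthonormal initial data}, Selecta Math. 26 (2020), Paper No. 52.

\bibitem{Bourgain} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. 130 (2016), 393--396.

\bibitem{BK} L. G. Brown, H. Kosaki, \emph{Jensen's inequality in semi-finite von Neumann algebras}, J. Operator Theory 23 (1990), 3--19.

\bibitem{BGH} N. Burq, C. Guillarmou, A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010), 627--656.

\bibitem{Carleson} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Lecture Notes in Math. 779, Springer, 1980, 5--45.

\bibitem{CLV} C.-H. Cho, S. Lee, A. Vargas, \emph{Problems on pointwise convergence of solutions to the Schr\"odinger equation}, J. Fourier Anal. Appl. 18 (2012), 972--994.

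\bibitem{CS} P. Constantin, J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.

\bibitem{DK} B. E. J. Dahlberg, C. E. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Lecture Notes in Math. 908, Springer, 1982, 205--209.

\bibitem{DGL} X. Du, L. Guth, X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. 186 (2017), 607--640.

\bibitem{DZ} X. Du, R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019), 837--861.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. 16 (2014), 1507--1526.

\bibitem{FS} R. L. Frank, J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. 139 (2017), 1649--1691.

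\bibitem{Gong} Y. Gong, \emph{Critical orthonormal Strichartz estimates for Lebesgue spaces}, arXiv:2611.03527.

\bibitem{Hoshiya} A. Hoshiya, \emph{Orthonormal Strichartz estimates for Schr\"odinger operator and their applications to infinitely many particle systems}, arXiv:2312.08314.

\bibitem{JK} E. Jeong, H. Ko, \emph{Orthonormal maximal estimates for fractional Schr\"odinger operators along H\"older curves}, arXiv:2610.23576.

\bibitem{JKS} E. Jeong, H. Ko, S. Shiraki, \emph{Maximal estimates of the Schr\"odinger operators with quadratic potential for orthonormal systems}, arXiv:2610.23646.

\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{Lee} S. Lee, \emph{On pointwise convergence of the solutions to Schr\"odinger equations in $\R^2$}, Int. Math. Res. Not. (2006), Art. ID 32597.

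\bibitem{LR} S. Lee, K. M. Rogers, \emph{The Schr\"odinger equation along curves and the quantum harmonic oscillator}, Adv. Math. 229 (2012), 1359--1379.

\bibitem{ST} P. Sj\"ogren, J. L. Torrea, \emph{On the boundary convergence of solutions to the Hermite--Schr\"odinger equation}, Colloq. Math. 118 (2010), 161--174.

\bibitem{Sjolin} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. 55 (1987), 699--715.

\bibitem{StT} G. Staffilani, D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002), 1337--1372.

\bibitem{Vega} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. 102 (1988), 874--878.

\end{thebibliography}

\end{document}
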